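\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\cone{\mathcal C_{\Sigma}}
\def\da{\delta_{n,\alpha}}
\def\ga{\gamma_{n,\alpha}}
\def\ha{h_{n,\alpha}}
\def\Ma{M_{n,\alpha}}
\def\eps{\varepsilon}
\def\proof{\noindent{\textbf{Proof. }}}
\def\qed{\hfill {$\square$}\goodbreak \medskip}

\begin{document}

\title{The Hardy--Rellich inequality on cones\\
as an average of two Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We give a short proof of the formula for the best constant in the
power weighted Hardy--Rellich inequality on cones. On each angular mode, the sharp
inequality is a convex combination of two first order Hardy inequalities.
\end{abstract}

\section{Introduction}

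The Hardy--Rellich inequality bounds a weighted $L^2$-norm of the gradient by one of
the Laplacian. Its best constant on $\R^n$ was found, in various ranges of the
dimension and of the weight, by Tertikas and Zographopoulos \cite{TZ}, Beckner
\cite{Be}, and Ghoussoub and Moradifam \cite{GM}. See also \cite{Ca}, and
\cite{CCF}, \cite{GPPS} for arbitrary power weights.

This note concerns the version on cones, due to Caldiroli and Musina \cite{CM}.
Fix $n\ge2$, $\alpha\in\R$ and a domain $\Sigma\subseteq\S^{n-1}$ of class $C^2$,
possibly the whole sphere, and write $\cone=\{r\sigma~|~r>0,\ \sigma\in\Sigma\}$.
Following \cite{CM1}, the symbol $C^2_c(\overline{\cone}\setminus\{0\})$ stands for
the real functions in $C^2(\overline{\cone})$ that vanish on $\partial\cone$, near
the origin and near infinity. The number to be determined is
$$
\da(\cone):=\inf_{\substack{u\in C^2_c(\overline{\cone}\setminus\{0\})\\ u\ne0}}
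\frac{\displaystyle\int_{\cone}|x|^{\alpha}|\Delta u|^2\,dx}
{\displaystyle\int_{\cone}|x|^{\alpha-2}|\nabla u|^2\,dx}\,.
$$

Caldiroli and Musina computed it under a restriction on $\alpha$, by passing to a
cylinder through the Emden--Fowler transform and estimating the low and the high
angular modes separately. Berchio and Caldiroli \cite[Theorem 2.1]{BC} removed the
restriction. Their proof is the simplest one we know of, and the closest to ours.
They pass to the cylinder, expand the square of the transformed Laplacian, and
decompose into angular modes. On each mode they rescale the axial variable and show
that the resulting rational function of the scale is monotone, by checking the sign
of an auxiliary polynomial.

We keep the decomposition into modes and dispense with the other steps. On each mode
the Laplacian is a product of two commuting first order operators. Hardy's inequality
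can be applied to either factor, and an average of the two resulting estimates is
the sharp inequality. The theorems below are therefore known, and only their proof
is offered as new.

Let $\Lambda_\Sigma$ be the set of eigenvalues of the Laplace--Beltrami operator
$-\Delta_\sigma$ in $H^1_0(\Sigma)$, let $\lambda_\Sigma$ be the least of them, and set
$$
\ga=\frac{(n-4+\alpha)(n-\alpha)}{4}\,,\qquad
\ha=\left(\frac{n-4+\alpha}{2}\right)^2.
$$

\begin{thm}
\label{T:main}
If $\alpha\ne4-n$, then
$$
\da(\cone)=\Ma(\Sigma):=\min_{\lambda\in\Lambda_\Sigma}
\frac{(\ga+\lambda)^2}{\ha+\lambda}\,.
$$
In particular, $\da(\cone)>0$ if and only if $-\ga\notin\Lambda_\Sigma$.
\end{thm}
This contains both parts of \cite[Theorem 1.1]{CM}, where the equality is obtained
under the further hypothesis $\ga-2\ha\le\lambda_\Sigma$. The same argument covers
radial functions and the excluded exponent; compare
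\cite[Theorems 1.2 and 1.4]{CM} and \cite{BC}.

\begin{thm}
\label{T:radial}
Let $\Sigma=\S^{n-1}$ and $\alpha\in\R$. The infimum defining $\da(\cone)$, when
restricted to radial functions, equals $(n-\alpha)^2/4$.
\end{thm}

\begin{thm}
\label{T:critical}
One has $\delta_{n,4-n}(\cone)=\lambda_\Sigma$ if $\Sigma\ne\S^{n-1}$, and
$\delta_{n,4-n}(\cone)=\min\{(n-2)^2,\,n-1\}$ if $\Sigma=\S^{n-1}$.
\end{thm}

As an illustration, take $\alpha=0$ and $\Sigma=\S^2$, where the best constant is
$25/36$ and comes from $\lambda=2$. The two Hardy constants of this mode are $25/4$
and $1/4$, their weights are $2/3$ and $1/3$, and indeed
$$
\frac{36}{25}=\frac23\cdot\frac{4}{25}+\frac13\cdot4\,.
$$

Several ingredients of the proof are old. Factoring an Euler operator and iterating
Hardy's inequality is a classical route to Rellich's inequality. Our treatment of
radial functions is in essence that of \cite{CM}, and the test functions are taken
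from \cite{CM1}, \cite{CM}. On the whole sphere, identity (\ref{eq:average}) below
reflects the familiar splitting of a gradient into two vector spherical harmonics
\cite[Chapter 5]{Ed}. What we have not found in the literature is the remark that
averaging over the two orders of the factors yields the sharp Hardy--Rellich constant.
The factorizations in \cite{GPPS} are of a different kind: they express the
positivity of $T^*T$ for second order operators $T$.

\section{Proofs}

We rely on the Cauchy--Schwarz inequality and on standard properties of the Dirichlet
eigenfunctions of $\Sigma$. Write $x=r\sigma$ with $r=|x|$, and put
$$
a=\frac{n-4+\alpha}{2}\,,\qquad \theta=r\frac{\partial}{\partial r}\,.
$$
Then $\ha=a^2$, $\ga=a(n-2-a)$, $|x|^{\alpha-4}dx=r^{2a-1}dr\,d\sigma$, and
\begin{equation}
\label{eq:polar}
r^2\Delta u=\theta^2u+(n-2)\theta u+\Delta_\sigma u\,,\qquad
r^2|\nabla u|^2=|\theta u|^2+|\nabla_{\!\sigma}u|^2.
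\end{equation}

\subsection{Notation and two lemmas}

For functions on $(0,\infty)$ and for $\lambda\ge0$ we set
$$
\|v\|^2=\int_0^\infty v^2\,r^{2a-1}dr\,,\qquad
L_\lambda=\theta^2+(n-2)\theta-\lambda\,.
$$
The first lemma is Hardy's inequality.

\begin{lem}
\label{L:Hardy}
If $\mu\in\R$ and $v\in C^1_c(0,\infty)$, then
$|a+\mu|\,\|v\|\le\|\theta v-\mu v\|$.
\end{lem}

\proof
Apply the Cauchy--Schwarz inequality to the left hand side of
$$
\int_0^\infty v\,(\theta v-\mu v)\,r^{2a-1}dr
=\frac12\int_0^\infty(v^2)'\,r^{2a}dr-\mu\|v\|^2=-(a+\mu)\|v\|^2.
\eqno{\square}
$$

\begin{lem}
\label{L:mode}
If $\lambda\ge0$ and $f\in C^2_c(0,\infty)$, then
$$
(\ga+\lambda)^2\left(\|\theta f\|^2+\lambda\|f\|^2\right)
\le(\ha+\lambda)\,\|L_\lambda f\|^2.
$$
\end{lem}

\proof
Let $q\le0\le p$ be the roots of $t^2+(n-2)t-\lambda$. Then
$L_\lambda=(\theta-q)(\theta-p)$, and the value of the polynomial at $t=-a$ is
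$(a+p)(a+q)=-(\ga+\lambda)$. Lemma \ref{L:Hardy} gives
$|a+q|\,\|\theta f-pf\|\le\|L_\lambda f\|$. Multiplying by $|a+p|$ and squaring, and
then exchanging $p$ and $q$, we get
\begin{equation}
\label{eq:two}
\begin{split}
(\ga+\lambda)^2\,\|\theta f-pf\|^2&\le(a+p)^2\,\|L_\lambda f\|^2,\\
(\ga+\lambda)^2\,\|\theta f-qf\|^2&\le(a+q)^2\,\|L_\lambda f\|^2.
\end{split}
\end{equation}
Choose $\tau\in[0,1]$ with $\tau p+(1-\tau)q=0$. Both roots satisfy
$t^2=\lambda-(n-2)t$, so $\tau p^2+(1-\tau)q^2=\lambda$. Hence
\begin{equation}
\label{eq:average}
\tau(X-pY)^2+(1-\tau)(X-qY)^2=X^2+\lambda Y^2\qquad\text{for all }X,Y\in\R.
\end{equation}
Add the inequalities (\ref{eq:two}) with weights $\tau$ and $1-\tau$. Using
(\ref{eq:average}) with $(X,Y)=(\theta f,f)$ on the left and with $(X,Y)=(a,-1)$ on
the right, we obtain the claim.
\qed

\subsection{Proof of Theorem \ref{T:main}}

Let $(\varphi_j)$ be an orthonormal basis of $L^2(\Sigma)$ consisting of Dirichlet
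eigenfunctions, with eigenvalues $\lambda_j\ge0$. Since $\ha>0$ and
$\lambda_j\to\infty$, the minimum $\Ma(\Sigma)$ exists, and it vanishes exactly when
$-\ga\in\Lambda_\Sigma$. It remains to show that $\da(\cone)=\Ma(\Sigma)$.

\medskip\noindent
\textbf{Lower bound.}
Given $u\in C^2_c(\overline{\cone}\setminus\{0\})$, let
$f_j(r)=\int_\Sigma u(r\sigma)\varphi_j(\sigma)\,d\sigma$, so that
$f_j\in C^2_c(0,\infty)$. As $u(r\,\cdot)$ vanishes on $\partial\Sigma$, Green's
formula shows that the $j$-th coefficient of $-\Delta_\sigma u(r\,\cdot)$ is
$\lambda_jf_j(r)$. Thus (\ref{eq:polar}) and Parseval's identity give
\begin{equation}
\label{eq:Parseval}
\begin{split}
\int_{\cone}|x|^\alpha|\Delta u|^2\,dx&=\sum_j\|L_{\lambda_j}f_j\|^2,\\
\int_{\cone}|x|^{\alpha-2}|\nabla u|^2\,dx
&=\sum_j\left(\|\theta f_j\|^2+\lambda_j\|f_j\|^2\right).
\end{split}
\end{equation}
By Lemma \ref{L:mode}, each term of the first sum is at least $\Ma(\Sigma)$ times the
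corresponding term of the second. Hence $\da(\cone)\ge\Ma(\Sigma)$.

\medskip\noindent
\textbf{Upper bound.}
Take nonzero functions $g\in C^2_c(\R)$ and $\varphi\in C^2(\overline\Sigma)$, with
$\varphi=0$ on $\partial\Sigma$, and let
$u_\eps=r^{-a}g(\eps\log r)\varphi(\sigma)$ for $\eps>0$. By (\ref{eq:polar}), with
$s=\eps\log r$, the quotient of $u_\eps$ equals
\begin{equation}
\label{eq:test}
\frac{\displaystyle\int_{\R\times\Sigma}
\left|g\,(\Delta_\sigma\varphi-\ga\varphi)
+\left(\eps(2-\alpha)g'+\eps^2g''\right)\varphi\right|^2ds\,d\sigma}
{\displaystyle\int_{\R\times\Sigma}
\left(g^2|\nabla_{\!\sigma}\varphi|^2+(\eps g'-ag)^2\varphi^2\right)ds\,d\sigma}\,.
\end{equation}
Letting $\eps\to0$, we find
\begin{equation}
\label{eq:upper}
\da(\cone)\int_\Sigma\left(|\nabla_{\!\sigma}\varphi|^2+\ha\varphi^2\right)d\sigma
\le\int_\Sigma|\Delta_\sigma\varphi-\ga\varphi|^2\,d\sigma\,.
\end{equation}
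For $\varphi=\varphi_j$ this reads $\da(\cone)(\ha+\lambda_j)\le(\ga+\lambda_j)^2$,
whence $\da(\cone)\le\Ma(\Sigma)$.

When $\partial\Sigma$ is merely $C^2$, the function $\varphi_j$ need not belong to
$C^2(\overline\Sigma)$, and the last step is justified by a routine approximation.
Dirichlet eigenfunctions of a $C^2$ domain lie in $H^2\cap H^1_0(\Sigma)$
\cite[Theorem 8.12]{GT}. Every function in this space is an $H^2$-limit of
$C^2(\overline\Sigma)$ functions vanishing on $\partial\Sigma$: localize, flatten the
boundary by a $C^2$ chart, extend by odd reflection, and convolve with a radial
mollifier. So (\ref{eq:upper}) holds for $\varphi_j$.
\qed

\subsection{Proof of Theorem \ref{T:radial}}

Since $L_0f=(\theta+n-2)\theta f$, Lemma \ref{L:Hardy} with $v=\theta f$ and
$\mu=2-n$ gives
\begin{equation}
\label{eq:radial}
\|L_0f\|^2\ge\frac{(n-\alpha)^2}{4}\,\|\theta f\|^2
\qquad\text{for }f\in C^2_c(0,\infty).
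\end{equation}
By (\ref{eq:polar}), this is the lower bound for $u=f(|x|)$. For the upper bound take
$\varphi=1$ in (\ref{eq:test}) and let $\eps\to0$. The limit is $\ga^2/\ha$ if
$a\ne0$, and $(2-\alpha)^2$ if $a=0$. In both cases it equals $(n-\alpha)^2/4$.
\qed

\subsection{Proof of Theorem \ref{T:critical}}

Now $a=\ga=\ha=0$. In (\ref{eq:Parseval}), a mode with $\lambda_j>0$ satisfies the
inequality with constant $\lambda_j$, by Lemma \ref{L:mode}. The eigenvalue $0$ occurs
only for $\Sigma=\S^{n-1}$, and its mode satisfies the inequality with constant
$(n-2)^2$, by (\ref{eq:radial}). Conversely, (\ref{eq:upper}) shows that
$\delta_{n,4-n}(\cone)$ exceeds no positive eigenvalue, and for $\Sigma=\S^{n-1}$
Theorem \ref{T:radial} shows that it is at most $(n-2)^2$. The least positive
eigenvalue is $\lambda_\Sigma$ if $\Sigma\ne\S^{n-1}$, and $n-1$ otherwise, so the
theorem follows.
\qed

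\end{document}
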